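# Asymptotically Exact Theory of the Kink and the Temperature Coefficient of Resistivity of Amorphous Semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dc conductivity of an exponential band tail coupled to extended states, in the limit of strong localization. The localization length diverges at the mobility edge as $(E_c-E)^{-\nu}$, and no averaging or approximate percolation criterion is used. For weak doping and $\nu<4/3$, hopping gives way to band conduction at a temperature $T^*$. There the activation energy jumps by exactly $3U\max(1-\nu,0)$, where $U$ is the Urbach energy. For $\nu>4/3$ there is no such crossover. The case $\nu=1$, used by Zhang and Drabold, is marginal: $T^*$ is fixed by the percolation threshold of equal spheres, and the temperature coefficient of resistivity has an inverse logarithmic cusp with a universal coefficient. Transitions between localized and extended states change none of these results.

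## I. INTRODUCTION

The response of an uncooled bolometer made from an amorphous semiconductor (AS) is proportional to its temperature coefficient of resistivity (TCR). The TCR equals $-E_a/k_BT^2$, where $E_a$ is the activation energy read from the plot of $\ln\sigma$ against $1/T$. In a-Si:H this plot shows kinks, whose origin has long been debated [1,2].

Zhang and Drabold [3,4] studied an exponential tail with localization length $\xi\propto(E_c-E)^{-1}$. They estimated the contributions of transitions between localized states (LL) and between localized and extended states (LE, EL). They added these contributions and attributed the kink to a numerically located crossing of the LL and LE terms. Such a sum places all transitions in parallel, whereas a direct current must pass through many of them in succession.

The resistor network of Miller and Abrahams [5] and its percolation analysis [6] take this into account. For an exponential tail with constant $\xi$, approximate arguments give activation to a transport energy [7,8]

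$$E_t=E_c-3U\ln(T^*/T).\tag{1}$$

Rigorous asymptotics are known for Mott's law, again with constant $\xi$ and without extended states, from the work of Faggionato [9] and of Faggionato and Hartarsky [10]. The idea that a kink marks the passage from hopping to conduction among extended states (EE) goes back to Le Comber and Spear [2]. This passage occurs when $E_t$ reaches $E_c$, which is just where $\xi$ cannot be taken constant.

In this paper we treat LL, LE, EL and EE transitions in one network, with $\xi\propto(E_c-E)^{-\nu}$. We first prove a percolation formula for $\ln\sigma$, valid for any Fermi level in the tail and for general polaronic barriers. We then take weak doping and non-activated downward hops, and prove that the activation energy increases across $T^*$ by

$$\boxed{\;\Delta E_a=3U\max(1-\nu,0),\qquad 0\le\nu<4/3.\;}\tag{2}$$

Table I summarizes the results. Equation (1) anticipates the case $\nu=0$. To our knowledge the results for $\nu>0$ are new, even at the heuristic level.

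**Table I.** Behavior at the crossover, with $\tau=\ln(T^*/T)$.

| Exponent | Crossover temperature | Arrhenius plot at $T^*$ |
|---|---|---|
| $0\le\nu<1$ | finite | kink, $\Delta E_a=3(1-\nu)U$ |
| $\nu=1$ | explicit, Eq. (19) | cusp in the slope, $E_a(T^*)-E_a(T)\sim U/[2\ln(1/\tau)]$ |
| $1<\nu<4/3$ | finite | equal slopes on the two sides |
| $\nu>4/3$ | none | hopping always dominates |

Section II defines the model. Section III derives the conductivity from matching upper and lower bounds. Section IV obtains $T^*$ and the TCR. Two local estimates are proved in the appendices.

## II. NETWORK MODEL

### A. Localized states

Let $x=(E_c-E)/U$ be the depth of a tail state. The centers form a Poisson process of density $n_{loc}$, and the depths are independent with probability density $e^{-x}$. The localization length is

$$\xi(x)=\bar\xi\,x^{-\nu},\qquad\nu\ge0.\tag{3}$$

For $\nu=1$ these are the tail and the localization length of Ref. [3].

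We measure lengths in units of $n_{loc}^{-1/3}$, hold the chemical potential at $E_F<E_c$, and define

$$\varepsilon=\tfrac12n_{loc}^{1/3}\bar\xi,\qquad b=\frac{\varepsilon U}{k_BT},\qquad D=\frac{E_c-E_F}{U}.\tag{4}$$

The limit of strong localization is $\varepsilon\to0$ at fixed $b$. Tunneling and activation exponents are then large and comparable.

The letter $S$ denotes any factor $S\ge1$ with $\varepsilon\ln S\to0$, for example a power of $1/\varepsilon$. The letters $c$ and $C$ denote positive constants. As in Ref. [3], states of very large extent are counted as extended. We therefore remove the depths $x<x_\varepsilon$, where $x_\varepsilon\to0$ and $1/x_\varepsilon\le S$.

### B. LL transitions

The overlap of two states decays with the larger of their localization lengths. With $x_{ij}=\min(x_i,x_j)$, the conductance between states at distance $r_{ij}$ is

$$g_{ij}=p_{ij}e^{-w_{ij}/\varepsilon},\qquad w_{ij}=r_{ij}x_{ij}^{\nu}+b\,h(x_i,x_j),\tag{5}$$

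$$h(x,x')=\tfrac12\big(|x-D|+|x'-D|+|x-x'|\big)+W(x,x').\tag{6}$$

We assume $p_{ij}\le S(1+r_{ij})^C$. We also assume $p_{ij}\ge1/S$ when $r_{ij}$ is bounded and both depths lie in a fixed compact subset of $(0,\infty)$.

The barrier $W\ge0$ is any continuous symmetric function. Marcus rates with a continuous positive reorganization energy $E_r$ correspond to $UW=(E_r-|E_i-E_j|)^2/4E_r$. If downward hops are not activated, as at low temperature, then $W=0$ and the Franck–Condon factor belongs to $p_{ij}$.

### C. Extended states

We represent the band by the lattice $\mathbb Z^3$, with nearest-neighbor conductances

$$S^{-1}e^{-bD/\varepsilon}\le g_{EE}\le S\,e^{-bD/\varepsilon}.\tag{7}$$

Here $bD/\varepsilon=(E_c-E_F)/k_BT$.

In equilibrium the LE flux out of a localized state equals the EL flux into it, and the latter is proportional to the occupation of the band. For the conductance between a tail state and a band node at distance $r$, we therefore assume only

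$$0\le g_{LE}\le S\,e^{-bD/\varepsilon}e^{-r/S}.\tag{8}$$

Any capture barrier is allowed.

### D. Conductivity and TCR

The sample is the cube $[-L,L]^3$. The two remaining parts of the bar $\mathbb R\times[-L,L]^2$ are the electrodes, and we keep the bonds in the bar that have an end in the cube. Kirchhoff's laws give

$$\sigma_L=\frac1{(2L)^3}\min_\phi\sum_{\rm bonds}g\,(\Delta\phi)^2,\qquad\phi=\pm L\ \text{on the electrodes}.\tag{9}$$

We write $\sigma$ for any limit point of the disorder average $\langle\sigma_L\rangle$ as $L\to\infty$.

We shall show that $\varepsilon\ln\sigma$ converges at each $b$, and we define $E_a$ and the TCR from the slope of the limiting curve. For small $\varepsilon$, this gives the mean slope over any temperature interval of fixed relative width, however narrow.

We often use the Mecke formula [11]. For a Poisson configuration $\omega$ with intensity measure $m$,

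$$\Big\langle\sum_{y\in\omega}F(y,\omega)\Big\rangle=\int m(dy)\,\langle F(y,\omega+y)\rangle,\tag{10}$$

and similarly for several distinct points.

## III. CONDUCTIVITY FROM LL, LE, EL AND EE TRANSITIONS

For $0<u<D$, let $G(b,u)$ be the graph that joins two tail states when $w_{ij}<bu$. Since $h(x,x')\ge|x-D|$, only depths in $J=[D-u,D+u]$ carry bonds, and the bond lengths are bounded. Let $u_*$ be the infimum of the $u$ for which $G(b,u)$ has an infinite cluster, with $u_*=D$ if there is no such $u$. The two bounds below follow the strategy of Refs. [6,9].

### A. Upper bound

Take $u<u'<u_*$. Divide space into cubes of side $1/k$, and divide $J$ into $k$ intervals of equal probability. A cell is the product of a cube and an interval. Call two cells adjacent if they contain positions and depths with $w<bu$.

By uniform continuity, there are $s>0$ and $k$ such that every pair from adjacent cells satisfies

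$$(1+s)\,r_{ij}x_{ij}^\nu+bh<bu'.$$

Suppose that the occupied cells percolated at density $(1+s)^3$. Choosing one point in each cell and dilating space by $1+s$ would give an infinite cluster of $G(b,u')$, which is impossible.

At density 1, the occupied cells thus form a strictly subcritical site percolation on a locally finite periodic graph. On such graphs the cluster size has an exponential tail [12]. Hence the diameter $\Theta_i$ of the cluster of state $i$ in $G(b,u)$ has a bounded second moment. The bound persists when one or two points are inserted, because they occupy at most two more cells.

We now choose a trial potential in Eq. (9). A tail state in the cube receives the first coordinate of the barycenter of its cluster. Every other node receives its own first coordinate. All values are truncated to $[-L,L]$. Then

$$|\phi_i-\phi_j|\le r_{ij}+\Theta_i+\Theta_j,$$

with $\Theta=0$ for band nodes.

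Bonds of $G(b,u)$ inside the cube dissipate nothing. Those reaching an electrode contribute $O(L^2)$ to the mean of the sum, which is negligible. Every other LL bond has $w\ge bu$, so for $\varepsilon\le1$,

$$e^{-w/\varepsilon}\le e^{bu}\,e^{-bu/\varepsilon}\,e^{-rx_\varepsilon^\nu}.$$

By Eq. (10), these bonds contribute to $\sigma$ at most

$$S\,e^{-bu/\varepsilon}\int d^3r\,(1+r)^{C}e^{-rx_\varepsilon^\nu}.$$

The integral is at most a power of $1/x_\varepsilon$. In the same way, Eqs. (7) and (8) bound the EE, LE and EL contributions by $Se^{-bD/\varepsilon}$. Therefore

$$\sigma\le S\,e^{-bu/\varepsilon}\qquad(u<u_*).\tag{11}$$

### B. Lower bound

The band alone gives $\sigma\ge S^{-1}e^{-bD/\varepsilon}$. This suffices if $u_*=D$.

Otherwise we use Theorem 2.4 of Ref. [10], together with the irreducibility criterion stated there. It concerns a marked Poisson process with a translation-invariant, isotropic connection rule of bounded range. The rule must be irreducible, meaning that any two marked points are linked by a chain with positive probability. If the graph percolates at some density, then at each larger density there are at least $cL^2$ vertex-disjoint paths through the cube from one electrode to the other, with probability tending to one.

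Take $u_*<u<u'<D$ and divide $J$ into short intervals. For intervals $\alpha$ and $\gamma$, let $\ell_{\alpha\gamma}$ be the supremum of the bond lengths that $G(b,u)$ permits between them. The graph with the rule $r<\ell_{\alpha\gamma}$ contains $G(b,u)$, so it percolates.

The relation $\ell_{\alpha\gamma}>0$ splits the intervals into finitely many connected classes. One class percolates, and on that class the rule is irreducible. If the intervals and $s>0$ are small enough, $r<(1+s)\ell_{\alpha\gamma}$ implies $w<bu'$.

Enlarging all ranges is equivalent to increasing the density. The theorem therefore gives $N\ge cL^2$ disjoint paths in $G(b,u')$, with $c$ independent of $\varepsilon$. Their total length is at most $CL^3$ with high probability, and each of their bonds has conductance at least $g_{\min}=S^{-1}e^{-bu'/\varepsilon}$. By the Cauchy–Schwarz inequality, their parallel conductance is at least $g_{\min}N^2/(CL^3)$. Thus $\sigma\ge c\,g_{\min}$.

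Together with Eq. (11), this proves

$$\boxed{\;\lim_{\varepsilon\to0}\varepsilon\ln\sigma=-b\,u_*(b).\;}\tag{12}$$

Equivalently, $\ln\sigma\simeq-(E_t-E_F)/k_BT$, with $E_t=E_F+Uu_*\le E_c$. Equation (12) holds for all $\nu$, $D$ and $W$. It does not contain $g_{LE}$, so LE and EL transitions can affect only the prefactor.

### C. Weak doping

From now on $W=0$, except in Sec. IV F. Put $u=D-\delta$. For depths smaller than $D$, the bond condition becomes

$$r_{ij}<b\,R_\delta(x_{ij}),\qquad R_\delta(x)=\frac{\max(x-\delta,0)}{x^\nu}.\tag{13}$$

Let $\Gamma$ be the graph defined by Eq. (13) for all depths. It is useful to allow any density $\lambda$ of states. By scaling, percolation depends on $\lambda$ and $b$ only through $\lambda b^3$.

Let $b_c(\delta)$ be the threshold of $\Gamma$ at $\lambda=1$. For $\nu<1$ the function $R_\delta$ is unbounded. In that case we replace it by $\min(R_\delta,K)$ and define $b_c$ as the limit of the thresholds as $K\to\infty$.

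We claim that the threshold of $G(b,D-\delta)$ tends to $b_c(\delta)$ as $D\to\infty$. The graph $G$ has bounded range, and it is contained in $\Gamma$ because $h\ge D-x_{ij}$. So it does not percolate for $b<b_c$.

Conversely, let $b>b'>b_c$. Then $\Gamma$ percolates at $b'$ with a suitable cap $K$. For $\nu<1$ take $K$ large. For $\nu=1$ take $K$ slightly below 1 and use $\min(R_\delta,K)\ge KR_\delta$. For $\nu>1$ take $K=\infty$.

In each case the capped range is nonincreasing beyond some depth $X$. For $D>X+1$, replacing every depth above $D$ by a random depth in $[X,X+1]$ therefore destroys no bond. The replaced points have density $e^{-D}$. For large $D$ they can be supplied by multiplying the density of the depths below $D$ by $(b/b')^3$. After rescaling, $G(b,D-\delta)$ percolates, which proves the claim.

Next, $R_{\delta+s}(x)\le R_\delta(x-s)$ for $x>s$. The states with $x>s$ have density $e^{-s}$, and $x-s$ is again exponentially distributed. Hence

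$$b_c(\delta+s)\ge e^{s/3}\,b_c(\delta).\tag{14}$$

We have $b_c(\delta)>0$, by boundedness of the range for $\nu\ge1$ and by Sec. IV A for $\nu<1$. So $b_c$ is strictly increasing, and

$$\lim_{D\to\infty}\frac{E_c-E_t}{U}=\delta(b):=\sup\{\delta>0:\ b_c(\delta)<b\},\tag{15}$$

where the supremum of the empty set is zero. In this limit

$$E_a=E_c-E_F-U\Big(\delta+\frac{d\delta}{d\ln b}\Big),\qquad{\rm TCR}=-\frac{E_a}{k_BT^2}.\tag{16}$$

By Eq. (14), $\delta$ is a Lipschitz function of $\ln b$ with slope between 0 and 3. Statements about its derivative are meant almost everywhere.

## IV. KINK AND TCR

### A. Crossover temperature

Let $b_*=b_c(0+)$. If $b_*>0$, then $E_t=E_c$ at and above the temperature

$$k_BT^*=\frac{n_{loc}^{1/3}\,\bar\xi\,U}{2b_*},\tag{17}$$

and $E_t<E_c$ below it. With $\tau=\ln(T^*/T)=\ln(b/b_*)$, the one-sided slopes at $T^*$ differ by

$$\Delta E_a=U\lim_{\tau\downarrow0}\delta/\tau.\tag{18}$$

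The graph $\Gamma$ is contained in the overlap graph of balls of radii $bx^{1-\nu}$. Gouéré [13] proved that Poisson balls in $\mathbb R^3$ do not percolate at low density if their radii have a finite third moment. Here that condition reads $\nu<4/3$, and then $b_*>0$.

For $\nu>4/3$, keep only the depths in $[2\delta,3\delta]$. For small $\delta$ these states have density at least $c\delta$, and they are joined up to distance $cb\,\delta^{1-\nu}$. The density times the cube of this distance is proportional to $b^3\delta^{4-3\nu}$, which diverges as $\delta\to0$. Hence $b_*=0$, and hopping dominates at every $b$.

For $\nu=1$, the range $b(1-\delta/x)$ is less than $b$. It exceeds $b(1-\sqrt\delta)$ on the states with $x>\sqrt\delta$, whose density tends to 1. So $b_*$ is exactly the threshold of the rule $r<b$. Writing $4\pi b_*^3/3=B_c$, with the published value $B_c\approx2.735$ [14], we find

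$$k_BT^*=\Big(\frac{\pi n_{loc}}{6B_c}\Big)^{1/3}\bar\xi\,U\approx0.576\,n_{loc}^{1/3}\,\bar\xi\,U.\tag{19}$$

### B. Pivotal points

To evaluate Eq. (18) we need the slope of the critical curve. We compare derivatives of a crossing probability, in the manner of Aizenman and Grimmett [15]. That method usually bounds a slope up to constants. Here we need the exact leading coefficient.

In each case below, certain points near the origin are sources and certain points at distance about $L$ or more are sinks. Let $\mathcal C$ be the event that a path joins a source to a sink, and let $P$ be its probability. The choices ensure that $\lim_{L\to\infty}P>0$ exactly when the graph percolates. If $P$ is monotone along a curve in parameter space for all large $L$, that curve can cross the threshold in only one direction. This turns inequalities between derivatives of $P$ into bounds on the slope of the threshold. Constants are uniform for $\lambda$ and $b$ in compact subsets of $(0,\infty)$.

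A point is pivotal if its removal destroys $\mathcal C$. The Margulis–Russo formula [11] says that a change $dm$ of the intensity measure gives

$$dP=\int dm(y)\,\Pr(\omega\notin\mathcal C,\ \omega+y\in\mathcal C).\tag{20}$$

In particular, $M=\lambda\,\partial_\lambda P$ is the mean number of pivotal points. When a point is described by a position $z$ and a radius $R$, we put

$$\psi(R)=\int d^3z\,\Pr\big(\omega\notin\mathcal C,\ \omega+(z,R)\in\mathcal C\big).$$

We need one general estimate. Let $B$ be a set of positions and depths that is a union of $N_0$ cliques, where a clique is a set in which any two points are joined. Define

$$I_k(B)=\int_{B^k}\prod_{j=1}^k m(dy_j)\,\Pr(\omega\notin\mathcal C,\ \omega+y_1+\dots+y_k\in\mathcal C).$$

A shortest crossing contains every pivotal point and at most two points of each clique. So the number $N$ of pivotal points in $B$ is at most $2N_0$. By Eq. (10), $\langle N\rangle=I_1(B)$.

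If $y_1,\dots,y_k$ create a crossing, choose a minimal subset that does so. All its members are then pivotal. Using Eq. (10) again,

$$I_k(B)\le\sum_{j=1}^k\binom kj m(B)^{k-j}\langle N^j\rangle\le\big[m(B)+2N_0\big]^kI_1(B).\tag{21}$$

### C. Exponents $0\le\nu<1$

Now $R_\delta$ increases with depth. Set $b=1$, vary $\lambda$, and give each state the radius $R_i=\min(R_\delta(x_i),K)$, with $K\ge1$. The bond rule is $r_{ij}<\min(R_i,R_j)$.

For $0<R\le K$, the density of points of radius at least $R$ is $\Lambda(R)=\lambda e^{-x}$, where $x>\delta$ solves $x-\delta=Rx^\nu$. Therefore

$$-\partial_\delta\ln\Lambda(R)=v(R):=\frac{x}{(1-\nu)x+\nu\delta},\qquad1\le v\le\frac1{1-\nu}.\tag{22}$$

If one function $\Lambda$ is everywhere larger than another, the two processes can be coupled so that each point of the second appears in the first with at least the same radius. Raising $\delta$ by $s$ is thus compensated by multiplying $\lambda$ by $e^{s/(1-\nu)}$. With Eq. (14), we get

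$$3(1-\nu)\le\frac{d\delta}{d\tau}\le3\qquad\text{for all }T<T^*.\tag{23}$$

As $\delta\to0$, $v(R)$ tends to $1/(1-\nu)$ at each fixed $R$. It remains to show that very small radii do not matter.

Take $\delta\le1$. Fix $R_0<1$ with $4\pi\lambda R_0^3/3<1$, so that the points of radius below $R_0$ do not percolate by themselves. Sources and sinks are the points of radius at least $R_0$ with $|z|<1$ and $|z|>L$, respectively. To apply Eq. (20), we restrict the process to a large ball, whose radius is sent to infinity before $L$.

The function $\psi$ is nondecreasing. Equation (20) and Fubini's theorem give

$$M=\int\Lambda\,d\psi,\qquad-\partial_\delta P=\int v\Lambda\,d\psi\ge v(\eta)\,[M-\lambda\psi(\eta)],\tag{24}$$

where $0<\eta<R_0/2$ and we used that $v$ is nondecreasing.

Suppose that an inserted point $z$ of radius $\eta$ creates a crossing. It is not a source or a sink, so it has two neighbors on a shortest crossing. They are less than $2\eta$ apart and are not joined. One of them, $y$, therefore has radius below $2\eta$. Points with positive radii below $2\eta$ have density at most $C\eta$.

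Apply Eq. (10) to $y$, and bound the integrand by $\Pr(\omega\notin\mathcal C,\ \omega+y+z\in\mathcal C)$. This probability can only grow when the radii of $y$ and $z$ are replaced by radii of at least $R_0$, which have density $\Lambda(R_0)\ge c$.

The contribution to $\psi(\eta)$ from $z$ in a unit cube is thus at most $C\eta\,I_2(B)$. Here $B$ consists of the points of radius at least $R_0$ within distance 1 of that cube. Using Eq. (21) and summing over cubes,

$$\psi(\eta)\le C\eta M,\tag{25}$$

uniformly in $\delta$, $K$ and $L$.

At radius $\eta$ the depth is at least $\eta^{1/(1-\nu)}$. Choose $\eta=\delta^{\kappa}$, with $\kappa=(1-\nu)/(2-\nu)$. Equations (22), (24) and (25) give

$$-\partial_\delta P\ge\Big(\frac1{1-\nu}-C\delta^\kappa\Big)\lambda\,\partial_\lambda P.$$

The logarithm of the critical density therefore has slope at least $1/(1-\nu)-C\delta^\kappa$. This bound survives the limit $K\to\infty$, in which the critical density is $b_c^3$. Combining it with Eq. (23), we obtain, as $T\uparrow T^*$,

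$$E_a=E_c-E_F-3(1-\nu)U+O(U\tau^\kappa).\tag{26}$$

This proves Eq. (2) for $\nu<1$. The magnitude of the TCR jumps by $3(1-\nu)U/k_BT^{*2}$.

Equation (23) also confines the TCR at every $T<T^*$:

$$3(1-\nu)(1+\tau)\le\frac{E_c-E_F-E_a}{U}\le3(1+\tau).\tag{27}$$

For $\nu=0$ the bounds in Eq. (23) coincide, which proves Eq. (1).

### D. The marginal exponent $\nu=1$

Let all points with $|z|<1$ be sources and all points with $|z|>L$ be sinks, and take $\delta\le1/2$. For depths $x,x'>\delta$, put $s=\delta/\min(x,x')$. Two such states are joined up to the distance $\ell=b(1-s)$.

Insert them at $z$ and $z+\ell\theta$, where $\theta$ is a unit vector. Let $\pi(z,\theta;x,x')$ be the probability that $\mathcal C$ holds with the bond between them and fails without it. Define

$$q(x,x')=\tfrac12\lambda^2\,b\,\ell^2\int d^3z\,d\theta\;\pi(z,\theta;x,x').$$

A small change of $b$ or $\delta$ alters $P$, to first order, through single bonds at their maximal length. The probability that two bonds change is of second order. Equation (10) therefore gives

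$$b\,\partial_bP=\int_\delta^\infty\!\!\int_\delta^\infty e^{-x-x'}(1-s)\,q\;dx\,dx',\qquad
-\partial_\delta P=\int_\delta^\infty\!\!\int_\delta^\infty e^{-x-x'}\,\frac s\delta\,q\;dx\,dx'.\tag{28}$$

Let $q_\infty$ be the value of $q$ for two inserted states of infinite depth. Appendix A proves that

$$q_\infty\le CM,\qquad|q(x,x')-q_\infty|\le CMs.\tag{29}$$

The smaller depth has probability density $2e^{-2x}$, and

$$\int_\delta^\infty\frac{2e^{-2x}}x\,dx=2\ln\frac1\delta+O(1),\qquad\int_\delta^\infty\frac{\delta}{x^2}\,dx=1.$$

It follows that

$$-\partial_\delta P=2q_\infty\ln(1/\delta)+O(M),\qquad b\,\partial_bP=q_\infty+O\big(M\delta\ln(1/\delta)\big).$$

The unknown $q_\infty$ can be eliminated:

$$\big|\partial_\delta P+2\ln(1/\delta)\,b\,\partial_bP\big|\le C\lambda\,\partial_\lambda P.\tag{30}$$

Consider the curves with $d\ln b/d\delta=2\ln(1/\delta)$ and $d\ln\lambda/d\delta=\pm C$. Along them $P$ is nondecreasing for the upper sign and nonincreasing for the lower sign. Since the threshold depends only on $\lambda b^3$,

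$$\frac{d\ln b_c}{d\delta}=2\ln\frac1\delta+O(1),\qquad\tau=2\delta\ln\frac1\delta+O(\delta).\tag{31}$$

Inverting this relation and substituting in Eq. (16), we obtain, as $T\uparrow T^*$,

$$\boxed{\;{\rm TCR}=-\frac1{k_BT^2}\left[E_c-E_F-\frac{U}{2\ln(1/\tau)+2\ln\ln(1/\tau)+O(1)}\right].\;}\tag{32}$$

For the localization length of Ref. [3], the activation energy is thus continuous at $T^*$. It approaches its limit more slowly than any power of $T^*-T$, so at finite resolution it resembles a jump.

### E. Exponents $1<\nu<4/3$

Define a comparison graph on the states with $x>\delta$. Give each the radius $R=x^{1-\nu}$, and join two states when $r_{ij}<\max(R_i,R_j)$. Let $\lambda'(\delta)$ be its critical density. For $x>\delta$ we have $R_\delta(x)\le x^{1-\nu}\le R_{\delta^2}(x)/(1-\delta)$. Hence

$$(1-\delta)^3\,b_c(\delta^2)^3\le\lambda'(\delta)\le b_c(\delta)^3,\qquad\lambda'(0+)=b_*^3.\tag{33}$$

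A point is now a source if its ball contains the origin. It is a sink if its ball extends beyond distance $L$ from the origin. The largest radius is $R_m=\delta^{1-\nu}$, and $\psi$ is nondecreasing. For any fixed $R_0\ge1$, Eq. (20) gives

$$-\partial_\delta P=\lambda e^{-\delta}\psi(R_m),\qquad M\le\lambda\psi(R_0)+\lambda R_0^{-1/(\nu-1)}\psi(R_m).\tag{34}$$

Appendix B proves that $\psi(R_0)/\psi(R_m)\to0$ as $\delta\to0$, uniformly in large $L$. Since $R_0$ is arbitrary, $-\partial_\delta P/M\to\infty$. The slope of $\ln\lambda'$ therefore diverges as $\delta\to0$.

By Eq. (33), $3\tau\ge\ln[\lambda'(\delta)/\lambda'(0+)]$ along the critical curve. Thus $\delta/\tau\to0$ and $\Delta E_a=0$. This completes the proof of Eq. (2).

### F. Doping, polaron barrier and a-Si:H

For $\nu=1$, the comparison with equal spheres in Sec. IV A also applies at finite $D$. The graph $G(b,D-\delta)$ has range below $b$. It contains all bonds shorter than $b(1-\sqrt\delta)$ between states with $\sqrt\delta<x<D$. The carrier concentration is $n=2n_{loc}e^{-D}$, so the crossover temperature $T_n^*$ of a doped sample satisfies

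$$(1-n/2n_{loc})^{1/3}\,T^*\le T_n^*\le T^*.\tag{35}$$

It is therefore insensitive to doping. A weak dependence on doping is also a feature of the observed kink [4].

A constant polaron barrier $W>0$ shifts the level in Eq. (13) by $W$. It replaces $\delta(b)$ in Eq. (15) by $\max(\delta(b)-W,0)$ and moves the crossover to $b_c(W)$. For $\nu<1$, the change of slope there lies between $3(1-\nu)U$ and $3U$, by Eq. (23). For $\nu=1$ and small $W$, Eq. (31) shows that the cusp becomes a true kink, of size $U/[2\ln(1/W)+O(1)]$.

Reference [3] uses $U=50$ meV, $\bar\xi=11.75$ Å and $n_{loc}=5/(10.86\ \text{Å})^3$ for a-Si. Equation (19) then gives $T^*\approx620$ K, against measured values of 333–400 K quoted in Ref. [4]. These parameters give $\varepsilon\approx0.9$, which is not small, so only the order of magnitude is meaningful.

The exponent of the noninteracting Anderson transition, $\nu\approx1.57$ [16], exceeds $4/3$. If it governs the tail and $W=0$, a crossover to band conduction must come from prefactors or from a saturation of $\xi$.

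## V. CONCLUSION

We have determined the exponential part of the dc conductivity of a network containing LL, LE, EL and EE transitions, with an energy-dependent localization length and general polaronic barriers. In the limit of strong localization, the kink occurs where the percolation level of the tail reaches the mobility edge. Its position and size do not depend on the LE and EL rates, in contrast to the interpretation of Refs. [3,4].

For weak doping and non-activated downward hops, the jump of the activation energy is $3U\max(1-\nu,0)$ throughout $0\le\nu<4/3$. It contains no percolation constant and no electron-phonon parameter. For $\nu=1$, Eqs. (19) and (32) give the crossover temperature and the singular part of the TCR explicitly.

These results concern the network model, with $\varepsilon\to0$ taken before the weak-doping limit. We have not determined the prefactor, the rounding of the kink at finite $\varepsilon$, or the borderline case $\nu=4/3$.

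## APPENDIX A: DEPENDENCE OF A PIVOTAL BOND ON THE DEPTHS

We prove Eq. (29). For $\nu=1$, each state has the radius $bR_\delta(x)\le b$, and two states are joined when their distance is below both radii.

Let $z$ range over a unit cube $Q$. Let $A$ be the concentric ball of radius $2b+1$. It contains both inserted points and all their neighbors. Let $\mathcal E$ be the event that:

1. the configuration outside $A$ has no crossing;
2. the source region either meets $A$, or is connected outside $A$ to a point within distance $b$ of $A$;
3. the same holds for the sink region.

The inserted bond can be pivotal only on $\mathcal E$, and $\mathcal E$ is independent of the points in $A$. In particular, $\pi\le\Pr(\mathcal E)$.

Now change both inserted depths to infinity and move the second point to $z+b\theta$. The radii and the position change by at most $bs$. The graph, with its sources and sinks, is unchanged except in two cases.

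In the first case, a Poisson point lies in one of two shells of thickness $O(s)$ inside $A$. This has probability $O(s)$, independently of $\mathcal E$. To see that the thickness is $O(s)$, condition on the radius of that Poisson point.

In the second case, the moved point crosses the boundary of the source or sink region. For each $\theta$, this restricts $z$ to a part of $Q$ of volume $O(s)$.

Since also $b^2-\ell^2=O(s)$,

$$q_\infty\le C\sum_Q\Pr(\mathcal E),\qquad|q-q_\infty|\le Cs\sum_Q\Pr(\mathcal E).\tag{A1}$$

It remains to bound $\Pr(\mathcal E)$. At the cost of a constant factor we may require $A$ to be empty, and then $\omega\notin\mathcal C$. Let $B$ consist of the points of depth at least 1 in the concentric ball of radius $3b+4$. Their radii are at least $b/2$, so $B$ is a union of boundedly many cliques.

Apply Eq. (10) to the points mentioned in conditions 2 and 3, of which there are at most two. They become inserted points, and the remaining configuration still has no crossing. If one of them has depth below 1, replace it by a depth above 1. This destroys no bond and costs a bounded factor in the intensity measure.

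Next, insert one point of $B$ in each cube of a grid of side $\min(b,1)/10$ that lies in the larger ball. These points form a connected set, to which the previously inserted points are joined. If the source or sink region meets $A$, the set contains a source or sink, respectively. A crossing is therefore created.

The number of inserted points is bounded by some $k_0$. Equation (21) gives

$$\Pr(\mathcal E)\le C\sum_{k\le k_0}I_k(B)\le C\,I_1(B).$$

The sets $B$ for different cubes have bounded overlap, so $\sum_Q\Pr(\mathcal E)\le CM$. With Eq. (A1), this proves Eq. (29).

## APPENDIX B: INFLUENCE OF THE LARGEST STATES

We use the graph of Sec. IV E. Fix $R_0\ge1$, $0<\eta<1$ and a length $a$ with $\eta a>2R_0$. Take $\delta$ so small that $R_m\ge10a$, and take $L>10R_m$.

Call a point medium if its radius lies in $[R_0,2R_0]$, and large if its radius exceeds $\eta a$. Medium points have a density $\mu>0$ that does not depend on $\delta$. The number $N$ of pivotal medium points satisfies

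$$\mu\,\psi(R_0)\le\langle N\rangle\le\mu\,\psi(R_m).\tag{B1}$$

Tile space by cubes $Q$ of side $a$, and let $Q^+$ be the concentric cube of side $(1+2\eta)a$. Call $Q$ good if no ball of a large point meets $Q^+$.

**Good cubes.** Condition on all large points and on all points outside $Q^+$, and suppose that $Q$ is good. Let $f$ be the conditional probability that there is no crossing. If $f=0$ or $f=1$, no point in $Q$ is pivotal.

Otherwise, the points outside $Q^+$ contain no crossing. Emptying $Q^+\setminus Q$ isolates the points in $Q$ and so prevents a crossing. Hence $f\ge e^{-C\eta a^3}$.

Let $Z$ be the number of medium points in $Q$, a Poisson variable with mean $\bar Z=\mu a^3$. By Eq. (10), the conditional mean number of pivotal medium points in $Q$ is $f\,\langle\bar Z-Z\mid\text{no crossing}\rangle$. We bound it as in Talagrand's level-one inequality [17]. For $t>0$, Jensen's inequality gives

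$$\exp\big(t\,\langle\bar Z-Z\mid\text{no crossing}\rangle\big)\le\frac{\langle e^{t(\bar Z-Z)}\rangle}f\le\frac{e^{\bar Zt^2/2}}f.$$

After optimizing over $t$, that mean number is at most

$$f\sqrt{2\bar Z\ln(1/f)}\le C\sqrt\eta\,a^3f.$$

Since $f<1$, some configuration in $Q^+$ produces a crossing. A point of radius $R_m$ placed anywhere in $Q$ is joined to all outside neighbors of that configuration, and its ball contains all the balls of that configuration. Inserting it therefore produces a crossing, whatever else lies in $Q^+$.

Consequently $a^3f$ is the conditional contribution of $Q$ to $\psi(R_m)$. The good cubes contribute at most $C\sqrt\eta\,\psi(R_m)$ to $\langle N\rangle$.

**Other cubes.** A pivotal medium point $z$ in a cube that is not good has a large point $y$ with $|y-z|\le R_y+6a\le7R_y/\eta$. We count such pairs. Put

$$V=\eta^{-3}\int_{x^{1-\nu}>\eta a}x^{3(1-\nu)}\,dx.$$

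If $y$ is not pivotal, then $z$ remains pivotal after $y$ is removed. By Eq. (10), the mean number of these pairs is at most $CV\langle N\rangle$, and so at most $CV\psi(R_m)$.

If $y$ is pivotal, we use the clique bound of Sec. IV B. Medium points in a cube of side $1/2$ form a clique, so at most $C(R_y/\eta)^3$ pivotal medium points lie within distance $7R_y/\eta$ of $y$. Since $\psi(R_y)\le\psi(R_m)$, these pairs also contribute at most $CV\psi(R_m)$.

Adding the contributions and using Eq. (B1),

$$\mu\,\psi(R_0)\le C\big(\sqrt\eta+V\big)\,\psi(R_m).\tag{B2}$$

For $\nu<4/3$, $V\to0$ as $a\to\infty$ at fixed $\eta$. Choose $\eta$ small, then $a$ large, and then $\delta$ small. This proves that $\psi(R_0)/\psi(R_m)\to0$.

## REFERENCES

[1] R. A. Street, *Hydrogenated Amorphous Silicon* (Cambridge University Press, 1991); H. Overhof and P. Thomas, *Electronic Transport in Hydrogenated Amorphous Semiconductors* (Springer, 1989).

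[2] P. G. Le Comber and W. E. Spear, Phys. Rev. Lett. **25**, 509 (1970).

[3] M.-L. Zhang and D. A. Drabold, *Approximate Theory of Temperature Coefficient of Resistivity of Amorphous Semiconductors*, arXiv:1112.4723.

[4] M.-L. Zhang and D. A. Drabold, *Temperature Coefficient of Resistivity in Amorphous Semiconductors*, arXiv:1112.2169.

[5] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960).

[6] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971); B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984).

[7] M. Grünewald and P. Thomas, Phys. Status Solidi B **94**, 125 (1979); F. R. Shapiro and D. Adler, J. Non-Cryst. Solids **74**, 189 (1985); D. Monroe, Phys. Rev. Lett. **54**, 146 (1985).

[8] M. C. J. M. Vissenberg and M. Matters, Phys. Rev. B **57**, 12964 (1998).

[9] A. Faggionato, *Mott's law for the v.r.h. random resistor network and for Mott's random walk*, arXiv:2301.06318.

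[10] A. Faggionato and I. Hartarsky, *Crossings and diffusion in Poisson driven marked random connection models*, arXiv:2507.03965.

[11] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chaps. 4 and 19.

[12] T. Antunović and I. Veselić, J. Stat. Phys. **130**, 983 (2008).

[13] J.-B. Gouéré, Ann. Probab. **36**, 1209 (2008).

[14] C. D. Lorenz and R. M. Ziff, J. Chem. Phys. **114**, 3659 (2001).

[15] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991). For the continuum, see M. Franceschetti, M. D. Penrose and T. Rosoman, J. Stat. Phys. **142**, 460 (2011).

[16] K. Slevin and T. Ohtsuki, Phys. Rev. Lett. **82**, 382 (1999).

[17] M. Talagrand, Combinatorica **16**, 243 (1996).
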